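# Infill asymptotics for the likelihood of a stochastic heat equation with state-dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stochastic heat equation with multiplicative space-time white noise, observed at $n$ points of a grid whose time step is comparable to the square of its spatial step. We prove local asymptotic mixed normality, compute the Fisher information, and construct an estimator that attains the resulting bound. The log-likelihood has three layers. The diffusivity and the volatility parameters are carried by a layer of order $n$, the advection speed by a layer of order $n^{1/3}$, and the reaction term, which need not be known, by a layer of order one.

## 1. Introduction

Estimating the coefficients of a stochastic partial differential equation from one discretely sampled solution is the space-time counterpart of estimating the volatility of a diffusion. For a diffusion, the best attainable accuracy is known. Gobet [9] proved local asymptotic mixed normality (LAMN) under high-frequency sampling, and Gloter and Gobet [8] and Fukasawa and Ogihara [7] extended this to integrated and degenerate diffusions. For the discretely sampled heat equation, the theory consists mainly of limit theorems for power variations; see Pospíšil and Tribe [20], Bibinger and Trabs [2], Chong [5] and the survey by Cialenco [6].

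The closest work is that of Hildebrandt and Trabs [11], on a linear equation with additive noise. They showed that diffusivity and volatility can be estimated jointly at the parametric rate when the time step is comparable to the squared spatial step, and only more slowly otherwise. Their lower bounds concern rates rather than variances. Likelihood theory is available in Gaussian settings, for example in Markussen [17] for a fixed grid and a long time span, and in Simas and Wallin [21] for Gaussian fields under fixed-domain sampling.

Much less is known when the noise depends on the solution. Chong [4] obtained central limit theorems at fixed sites for spatially correlated noise, and Janák and Reiß [13] estimated the diffusivity from continuous-time local measurements. For grid data, we know of no efficiency bound and of no estimator with the parametric rate. There are two obstacles. The data are neither Gaussian nor Markov, so the likelihood has no closed form and does not factor into transition densities. Moreover, the volatility is as rough as the solution, which can give natural statistics a bias larger than their standard deviation.

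In this article we obtain both the bound and an estimator attaining it. The model is
$$\partial_tu=\vartheta\,\partial_x^2u+\nu\,\partial_xu+f(u)+\sigma(u,\alpha)\dot W,\qquad (t,x)\in[0,T]\times\mathbb R/\mathbb Z, \tag{1.1}$$
where $\dot W$ is space-time white noise and $u(0,\cdot)=u_0$ is smooth and deterministic. The parameter $\theta=(\vartheta,\alpha,\nu)$ lies in a compact box $\Theta\subset(0,\infty)\times\mathbb R^d\times\mathbb R$, and the true value $\theta_0$ is an interior point. The function $\sigma$ is smooth, bounded below by a positive constant, and bounded together with all its derivatives. The reaction $f$ is bounded and Lipschitz.

We observe $u(i\Delta,y/M)$ for $1\le i\le N$ and $1\le y\le M$, where $\Delta=T/N$, and we write $P_\theta$ for the law of these data. We assume that $M\to\infty$ and $\tau_n:=\Delta M^2\to\tau\in(0,\infty)$. Put
$$n=MN,\qquad \varepsilon=(\Delta M)^{1/2},\qquad D_n=\sqrt n\,\operatorname{diag}(\tau_n,I_d,\varepsilon^2),$$
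so that $n\asymp M^3\asymp\varepsilon^{-6}$.

To describe the information, let $\langle\cdot\rangle$ denote the average over $\zeta=(\omega,q)\in[-\pi,\pi]^2$, and define
$$F_{a,b}(\zeta)=\sum_{\mu\in\mathbb Z^2}|L_{a,b}(\zeta+2\pi\mu)|^{-2},\qquad L_{a,b}(\omega,q)=aq^2+\mathrm i(\omega-bq).$$
This is the spectral density of a linear heat equation sampled on $\mathbb Z^2$. Set
$$\varphi_1=\partial_a\log F_{a,0},\qquad \varphi_2=1,\qquad \varphi_3=\partial_b\log F_{a,b}\big|_{b=0}.$$
Set also $\gamma_1=\gamma_3=1$ and $\gamma_2(y)=\partial_\alpha\log\sigma^2(y,\alpha)$, and let $\ell(y,\zeta)\in\mathbb R^{d+2}$ have blocks $\gamma_j(y)\varphi_j(\zeta)$. With $a=\tau\vartheta_0$ and $\alpha=\alpha_0$, define
$$\Gamma=\frac1{2T}\int_0^T\!\!\int_0^1\big\langle\ell\ell^\top(u(t,x),\cdot)\big\rangle\,dx\,dt .$$

**Theorem 1.1.** *There are statistics $S_n$ and $\Gamma_n$, which depend on $\theta_0$ but not on $f$ or $u_0$, such that under $\theta_0$, for every $v\in\mathbb R^{d+2}$,*
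$$\log\frac{dP_{\theta_0+D_n^{-1}v}}{dP_{\theta_0}}=v^\top S_n-\tfrac12v^\top\Gamma_nv+o_p(1).$$
*Moreover, $\Gamma_n\to\Gamma$ in probability and $S_n\to\Gamma^{1/2}Z$ stably, where $Z$ is standard normal and independent of $u$. The matrix $\Gamma$ is positive definite if and only if $\iint\gamma_2\gamma_2^\top(u)\,dx\,dt$ is.*

Thus the information is of order $n$ for $(\vartheta,\alpha)$ and of order $n\varepsilon^4\asymp n^{1/3}$ for $\nu$. These are the orders that Huebner and Rozovskii [12] found for the diffusivity and the advection speed when $M$ Fourier modes of a linear equation are observed in continuous time.

A similar separation of orders appears in Chang, Huang and Ing [3], who studied an Ornstein–Uhlenbeck process with a trend and measurement error. They split the log-likelihood into layers of different polynomial orders and treated one layer at a time. They controlled the remainders uniformly through a Sobolev inequality, and improved an initial rate by iteration. We follow their use of a Sobolev inequality in Lemma 4.4, and our estimator likewise treats the leading layer first and then iterates.

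Here the likelihood is not explicit, so we work with its derivative. We represent the score through a Skorokhod integral, as Gobet [9] did for diffusions, and show that it is close to a quadratic form in the data minus a centring term. The centring involves unobserved values of $u$. It has layers of orders $n$, $n^{2/3}$ and $n^{1/3}$. We estimate the first two in turn, and the third is negligible relative to $\sqrt n$. The Skorokhod integral is built with a damping control, a device from the ergodic theory of stochastic partial differential equations (Hairer and Mattingly [10]). Unlike in that theory, the control must be made exact at all $n$ grid points and asymptotically optimal.

Section 2 states the efficiency bounds and constructs the estimator. Section 3 gives examples and a counterexample, and Section 4 contains the proofs. We do not treat the regimes $\tau=0$ and $\tau=\infty$, or boundary conditions other than periodic ones.

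## 2. Efficient estimation and rates of convergence

We begin with the lower bounds. Call an estimator $\tilde\theta$ regular if, under $\theta_n=\theta_0+D_n^{-1}v$, the pair $(D_n(\tilde\theta-\theta_n),\Gamma_n)$ has a limit law that does not depend on $v$.

**Corollary 2.1.** *Suppose that $\Gamma$ is almost surely positive definite. Conditionally on $\Gamma$, the limit law of any regular estimator is a convolution of $N(0,\Gamma^{-1})$ with another law. For any estimators $\tilde\theta$ and any bounded, continuous, symmetric loss $l\ge0$ with convex sublevel sets,*
$$\lim_{K\to\infty}\liminf_{n\to\infty}\sup_{|D_n(\theta-\theta_0)|\le K}\mathbb E_\theta\, l\big(D_n(\tilde\theta-\theta)\big)\ge\mathbb E\,l(\Gamma^{-1/2}Z).$$

To construct an estimator, we use the grid steps as units of time and space. From now on, $u(t,x)$ stands for $u(\Delta t,x/M)$. The data are indexed by $\mathbb G=\{1,\dots,N\}\times\mathbb Z/M\mathbb Z$, and (1.1) becomes
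$$Lu=\Delta f(u)+\varepsilon\sigma(u,\alpha)\dot W,\qquad L=\partial_t-a\partial_x^2-b\partial_x,$$
with parameter $\lambda=(a,\alpha,b)=(\tau_n\vartheta,\alpha,\varepsilon^2\nu)$. Note that $D_n(\theta-\theta_0)=\sqrt n(\lambda-\lambda_0)$. Let $\Lambda$ be the set in which $(a/\tau_n,\alpha)$ ranges as in $\Theta$ and $|b|\le1$.

Let $G$ be the fundamental solution of $L$, which vanishes for $t\le0$ and is periodized in $x$ when used on the circle. Put $Q=\lceil\varepsilon^{-1/8}\rceil$. For $w=(t,x)$ write $w^-=((t-5Q)_+,x)$, and let $\mathbb G^\circ=\{(i,y)\in\mathbb G:6Q\le i\le N-Q\}$.

Fix a smooth radial function $\varpi$ with values in $[0,1]$ that vanishes on $|\zeta|\le1$ and equals one on $|\zeta|\ge2$. Let $\varpi_n(\zeta)=\varpi(\zeta\log n)$ on $[-\pi,\pi]^2$. Define real even sequences $r_j$ on $\mathbb Z^2$ by their Fourier transforms
$$\hat r_0=\varpi_nF_{a,0}^{-1/2},\qquad \hat r_j=\tfrac12\varphi_j\hat r_0\quad(j=1,2,3).$$
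For $z\in\mathbb G^\circ$, put
$$R_{j,z}=\varepsilon^{-1}\sum_{|y|_\infty\le Q}r_j(y)u(z+y).$$
The associated kernels, formed with $G$ on the plane, are
$$k_j(w)=\sum_{y\in\mathbb Z^2}r_j(y)G(y-w),\qquad k_{j,z}(w)=k_j(w-z)1_{\{|w-z|_\infty\le Q\}}.$$

For constant $\sigma$, the centred sums of $R_{0,z}R_{j,z}$ are essentially Whittle scores. In general the correct centring is $\int k_{0,z}k_{j,z}\,\sigma^2(u(w),\alpha)\,dw$, which is not observed. To estimate it, fix $z=(i,\cdot)$, write $\varsigma=\sigma^2(\cdot,\alpha)$, and put $s_l=i-2lQ$ for $l=1,2$. Define
$$\hat u_l(w)=\sum_{y\in\mathbb Z/M\mathbb Z}G(w-(s_l,y))\,u(s_l,y),\qquad J_l(w,w')=\sum_{y\in\mathbb Z/M\mathbb Z}G(w-(s_l,y))\,G((s_l,y)-w').$$
With $w=(t,x)$ and $w'=(t',x')$, let
$$V_z(w)=\varsigma(\hat u_1(w))+\frac{\varepsilon^2}2\varsigma''(\hat u_2(w))\int_{i-3Q<t'<t}\{G(w-w')^2-J_1(w,w')^2\}\,\varsigma(\hat u_2(w'))\,dw'. \tag{2.1}$$
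The two terms correspond to the first two layers of the centring. Our estimating function $\Psi$ has blocks
$$\Psi_j(\lambda)=\frac1n\sum_{z\in\mathbb G^\circ}\frac{\gamma_j}{\varsigma}(u(z^-))\Big\{R_{0,z}R_{j,z}-\int k_{0,z}k_{j,z}V_z\,dw\Big\},\qquad j=1,2,3. \tag{2.2}$$
The statistics in Theorem 1.1 are $S_n=\sqrt n\,\Psi(\lambda_0)$ and $\Gamma_n=(2n)^{-1}\sum_{z\in\mathbb G}\langle\ell\ell^\top(u(z),\cdot)\rangle$, evaluated at $\lambda_0$.

The estimator treats the leading layer first. Let $(\tilde a,\tilde\alpha)$ minimize
$$\mathcal C(a,\alpha)=\frac1n\sum_{z\in\mathbb G^\circ}\Big\{\frac{R_{0,z}^2}{\varsigma(u(z^-))}+\big\langle\varpi_n^2\log\{\varsigma(u(z^-))F_{a,0}\}\big\rangle\Big\}.$$
Starting from $\lambda^{(0)}=(\tilde a,\tilde\alpha,0)$, take four Newton steps
$$\lambda^{(l+1)}=\lambda^{(l)}-\partial\Psi(\lambda^{(l)})^{-1}\Psi(\lambda^{(l)}),$$
stopping early if a step is undefined or leaves $\Lambda$. Let $\hat\theta$ be the resulting value of $\theta$.

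**Theorem 2.1.** *Suppose that, almost surely, $\Gamma$ is positive definite and, for every $\alpha\ne\alpha_0$, the field $\sigma(u,\alpha)$ is not identically equal to $\sigma(u,\alpha_0)$. Then*
$$D_n(\hat\theta-\theta_0)=\Gamma^{-1}S_n+o_p(1)\to\Gamma^{-1/2}Z\quad\text{stably}.$$
*The estimator is regular and attains the convolution bound of Corollary 2.1.*

In particular, the optimal rates are $n^{1/2}$ for $(\vartheta,\alpha)$ and $n^{1/6}$ for $\nu$. The estimator uses neither $f$ nor $u_0$, so ignorance of them costs nothing to first order.

## 3. Examples and a counterexample

When $\alpha$ is a pure scale parameter, the information is not random.

**Corollary 3.1.** *Let $\sigma(y,\alpha)=e^{\alpha/2}s(y)$. Suppose either that the assumptions of Section 1 hold, or that $s(y)=y$, $f=0$ and $u_0>0$ (the parabolic Anderson model). Then the model is locally asymptotically normal. The asymptotic variances of $\sqrt n(\hat\vartheta-\vartheta_0)$, $\sqrt n(\hat\alpha-\alpha_0)$ and $\sqrt n\,\varepsilon^2(\hat\nu-\nu_0)$ are*
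$$\frac{2}{\tau^2(\langle\varphi_1^2\rangle-\langle\varphi_1\rangle^2)},\qquad\frac{2\langle\varphi_1^2\rangle}{\langle\varphi_1^2\rangle-\langle\varphi_1\rangle^2},\qquad\frac2{\langle\varphi_3^2\rangle},$$
*and these are optimal.*

The bounds do not depend on $s$, so they include the case of additive noise. The next result shows that the last layer cannot support consistent estimation.

**Corollary 3.2.** *Under the assumptions of Section 1, the laws of the data under any two reaction functions, with the same $\theta$, are mutually contiguous. Hence no test distinguishes them with both error probabilities tending to zero.*

## 4. Proofs of the theorems and corollaries

### 4.1. Proof of Theorem 1.1

The proof rests on six lemmas. Lemmas 4.1 and 4.2 provide general estimates. Lemma 4.3 removes the layers of the centring, and Lemma 4.4 gives uniform bounds for $\Psi$. Lemma 4.5 identifies the optimal control in the linear model, and Lemma 4.6 turns it into an exact control for (1.1).

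Until the last step, $f=0$. The true parameter ranges over a ball of radius $Cn^{-1/2}$ about $\lambda_0$, and all estimates are uniform over this ball. The noise lives on $\mathbb D=(0,N+1]\times\mathbb R/M\mathbb Z$. We write $*$ for space-time convolution on $\mathbb D$, $D$ for the Malliavin derivative, $\delta$ for its adjoint, and $\|\cdot\|_{m,p}$ for the Malliavin–Sobolev norms.

The notation $X=O(c)$ means that $\|X\|_{m,p}\le C_{m,p}\,c$ for every $m$, every $p\ge2$ and all large $n$. The symbol $\lesssim$ denotes inequality up to a power of $\log n$, and $n^{-\infty}$ denotes a quantity smaller than every power of $1/n$.

Meyer's inequalities [19, Section 1.5] and Minkowski's inequality give
$$\|\delta(h)\|_{m,p}^2\le C_{m,p}\int\|h(w)\|_{m+1,p}^2\,dw. \tag{4.1}$$
The same holds for the double divergence $\delta^2$, with $m+2$ on the right. For adapted $h$, Burkholder's inequality permits $m$ in place of $m+1$. We also use
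$$u(w)=O(1),\qquad u(w)-u(w')=O\big(\varepsilon(1+|w-w'|)^{1/2}\big),\qquad\partial_\lambda u(w)=O(\varepsilon^{-2}). \tag{4.2}$$
These are the standard Picard–Gronwall estimates for (1.1) [22, 1], written in the new units. The adapted form of (4.1) gives them in each norm by induction on $m$. Differentiation in the parameter is justified in the same way, since $\partial_\vartheta G$ and $\partial_\nu G$ satisfy the same $L^2$ bounds as $G$. The increment bound also holds for $c(u)$ whenever $c\in C_b^\infty$.

Write $\tilde G=e^{-t}G$ and $\sigma'=\partial_y\sigma$. Note that $G*\tilde G=G-\tilde G$.

**Lemma 4.1.** *Let $\varrho\equiv1$, or $\varrho(w)=(1+|w-z|)^{-3}$ for some $z$. If $Y$ is adapted and $Y=O(\varrho)$, then the solution of $X=Y+\varepsilon\tilde G*(\sigma'(u)X\dot W)$ satisfies $X-Y=O(\varepsilon\varrho)$.*

*Proof.* For fixed $n$, the solution exists, is unique, and has $N_{m,p}:=\sup_w\|X(w)\|_{m,p}/\varrho(w)<\infty$, by Picard iteration. We have $\tilde G^2*\varrho^2\le C\varrho^2$. Leibniz's rule gives
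$$\|\sigma'(u)X\|_{m,p}\le C\|X\|_{m,p}+C\|X\|_{m-1,2p},$$
with the last term absent for $m=0$. Hence $N_{m,p}\le C+C\varepsilon(N_{m,p}+N_{m-1,2p})$. Induction on $m$ gives $X=O(\varrho)$, and substitution in the equation gives the claim. ∎

Let $\mathcal P$ be the Hilbert space of real kernels on $\mathbb R^2\times\mathbb R^2$ with $H(w+z,w'+z)=H(w,w')$ for $z\in\mathbb Z^2$, normed by
$$\|H\|_{\mathcal P}^2=\int_{[0,1)^2}\int_{\mathbb R^2}H(w,w')^2\,dw'\,dw.$$
Transposition is an isometry of $\mathcal P$, and $H^s$ denotes the symmetric part. If $H$ vanishes for $|w-w'|>4Q$, we regard it as a kernel on $\mathbb D$. For $c\in C_b^\infty$ we then put
$$h_{c,H}(w)=c(u(w^-))\,W(H(w,\cdot)),\qquad I(c,H)=n^{-1/2}\delta(h_{c,H}).$$

**Lemma 4.2.** (i) *Let $k$ be deterministic and supported within distance $4Q$ of $w$. Let $w_1,w_2$ be within distance $CQ$ of $w$, and let $c_1,c_2,c_3\in C_b^\infty$. Then*
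$$c_1(u(w_1))\,c_2(u(w_2))\,\delta(k\,c_3(u))=(c_1c_2c_3)(u(w^-))\,W(k)+O(\varepsilon Q^{1/2}\|k\|_{L^2}).$$
(ii) $\|I(c,H)\|_2\le C\big(\|H^s\|_{\mathcal P}+\varepsilon Q^{1/2}\|H\|_{\mathcal P}\big)$.

*Proof.* For (i), replace each value of $u$ by $u(w^-)$, using (4.1) and (4.2). A function of $u(w^-)$ can be taken out of $\delta$, because it depends only on noise earlier than the support of $k$.

For the same reason, $\sqrt n\,I(c,H)=\delta^2\{c(u(w^-))H(w,w')\}$. Thus $\|I(c,H)\|_2\le C\|H\|_{\mathcal P}$ by (4.1). Since $\delta^2$ is invariant under exchange of the two variables,
$$\sqrt n\{I(c,H)-I(c,H^\top)\}=\delta^2\big[\{c(u(w^-))-c(u(w'^-))\}H(w,w')\big].$$
The $L^2$ norm of this expression is at most $C\varepsilon Q^{1/2}\sqrt n\,\|H\|_{\mathcal P}$, which proves (ii). ∎

**Lemma 4.3.** *Let $H_j=\sum_{z\in\mathbb Z^2}k_{0,z}\otimes k_{j,z}$. At the true parameter $\lambda$, we have $\|\sqrt n\,\Psi_j(\lambda)-I(\gamma_j,H_j)\|_2\to0$.*

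*Proof.* **Step 1: localization.** The function $\hat r_j$ vanishes near $2\pi\mathbb Z^2$, and each of its derivatives is $\lesssim1$. The Fourier transform of $k_j$ is $\hat r_j/\overline{L_{a,b}}$, and each of its derivatives has $L^2$ norm $\lesssim1$. Therefore the $\ell^1$ tail of $r_j$ and the $L^2$ tail of $k_j$ beyond $Q$ are $n^{-\infty}$, even with polynomial weights.

The filter $r_j$ annihilates polynomials. The derivatives of order $m$ of the deterministic part of $u$ are bounded by $C_m\varepsilon^{2m}$, so by Taylor's formula this part contributes $n^{-\infty}$ to $R_{j,z}$. The mild form of the equation now gives
$$R_{j,z}=\delta(k_{j,z}\sigma(u))+O(n^{-\infty}). \tag{4.3}$$

**Step 2: the martingale part.** Let $R_{j,z}(t)$ be the Itô integral in (4.3), stopped at time $t$. Up to $O(n^{-\infty})$,
$$R_{0,z}R_{j,z}-\int k_{0,z}k_{j,z}\,\varsigma(u)\,dw=\int\sigma(u(w))\{k_{0,z}(w)R_{j,z}(t)+k_{j,z}(w)R_{0,z}(t)\}\,W(dw). \tag{4.4}$$
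Multiply by $n^{-1/2}(\gamma_j/\varsigma)(u(z^-))$, which can be moved inside the integral, and sum over $z\in\mathbb G^\circ$. By Lemma 4.2(i), the result is $I(\gamma_j,\tilde H_j)$ plus an error, where $\tilde H_j=(H_j+H_j^\top)1_{\{t'<t\}}$.

Each $w$ lies in at most $CQ^2$ of the supports, so the replacement contributes an $L^2$ error $\lesssim\varepsilon Q^{3/2}$. The sum over $z$ is incomplete only within $8Q$ of the two ends of the time interval, and this contributes $\lesssim Q(QM/n)^{1/2}$. Since $\tilde H_j^s=H_j^s$, Lemma 4.2(ii) allows us to replace $\tilde H_j$ by $H_j$.

**Step 3: the layers of the centring.** It remains to show that
$$n^{-1/2}\sum_{z\in\mathbb G^\circ}\frac{\gamma_j}{\varsigma}(u(z^-))\int k_{0,z}k_{j,z}\{\varsigma(u(w))-V_z(w)\}\,dw\to0\quad\text{in }L^2. \tag{4.5}$$
Fix $z=(i,\cdot)$ and put $s=i-5Q$. Let $\bar u$ solve $L\bar u=0$ after time $s$, with $\bar u(s,\cdot)=u(s,\cdot)$.

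Write $X\approx X'$ if $X-X'$ is the sum of two terms. The first is a remainder of $L^2$ norm at most $C\varepsilon^4Q$. The second is an Itô integral over times after $s$, whose integrand has $L^2(\Omega\times\mathbb D)$ norm at most $C\varepsilon Q^{1/4}$ and is supported within distance $CQ$ of $z$. Gaussian tails beyond that distance are $n^{-\infty}$ and are put in the remainder.

A product of two Gaussian kernels is a Gaussian kernel in the summation variable. Poisson summation therefore gives
$$J_l(w,w')=G(w-w')\{1+O(e^{-cQ})\}\qquad\text{if }t'\le s_l-Q\text{ and }t\ge s_l+Q. \tag{4.6}$$
Up to $n^{-\infty}$, both $u(w)$ and $\hat u_l(w)$ are consequently of the form
$$Y=\bar u(w)+\varepsilon\int_{t'>s}k(w')\,\sigma(u(w'))\,W(dw'),$$
with $k=G(w-\cdot)$ and $k=J_l(w,\cdot)$, respectively. In both cases $\int_{t'>s}k^2\le CQ^{1/2}$.

Let $Y_{t'}$ denote this expression stopped at time $t'$. By Itô's formula,
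$$\varsigma(Y)\approx\varsigma(\bar u(w))+\frac{\varepsilon^2}2\int_{t'>s}k(w')^2\,\varsigma''(Y_{t'})\,\varsigma(u(w'))\,dw'.$$
For each $w'$, apply Itô's formula again, to the pair of martingales on $[s,t']$ that end at $Y_{t'}$ and $u(w')$. This writes $\varsigma''(Y_{t'})\varsigma(u(w'))$ as the sum of three terms: $\varsigma''(\bar u(w))\varsigma(\bar u(w'))$, an Itô integral with integrand bounded by $C\varepsilon\{|k|+G(w'-\cdot)\}$, and a term bounded by $C\varepsilon^2Q^{1/2}$. The stochastic Fubini theorem gives
$$\varsigma(Y)\approx\varsigma(\bar u(w))+\frac{\varepsilon^2}2\varsigma''(\bar u(w))\int_{t'>s}k(w')^2\,\varsigma(\bar u(w'))\,dw'.$$

Subtract this relation for $Y=\hat u_1(w)$ from the one for $Y=u(w)$. By (4.6), the times $t'\le i-3Q$ cancel, and so
$$\varsigma(u(w))-\varsigma(\hat u_1(w))\approx\frac{\varepsilon^2}2\varsigma''(\bar u(w))\int_{i-3Q<t'<t}\{G(w-w')^2-J_1(w,w')^2\}\,\varsigma(\bar u(w'))\,dw'.$$
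All times on the right exceed $s_2+Q$. Itô's formula for the pair $(\hat u_2(w),\hat u_2(w'))$ shows in the same way that $\bar u$ may be replaced there by $\hat u_2$. Thus $\varsigma(u(w))\approx V_z(w)$.

The weight in (4.5) is bounded and known at time $s$, and $\int|k_{0,z}k_{j,z}|\lesssim1$. At most $CQ^2$ integrands overlap at any point. By the Itô isometry, the $L^2$ norm in (4.5) is $\lesssim\varepsilon Q^{5/4}+\sqrt n\,\varepsilon^4Q$. This tends to zero because $\sqrt n\asymp\varepsilon^{-3}$. ∎

**Lemma 4.4.** *Let the data be generated at $\lambda^*$. Then, for every $p$,*
$$\Big\|\sup_{\lambda\in\Lambda}|\partial^2\Psi(\lambda)|\Big\|_p\lesssim1,\qquad\|\partial\Psi(\lambda^*)+\Gamma_n\|_p\to0.$$
*Moreover, uniformly in $(a,\alpha)$,*
$$\mathcal C(a,\alpha)=\frac1n\sum_{z\in\mathbb G^\circ}\Big\langle\varpi_n^2\Big\{\frac{\mathsf f_z(a^*,\alpha^*)}{\mathsf f_z(a,\alpha)}+\log\mathsf f_z(a,\alpha)\Big\}\Big\rangle+O_p(\varepsilon^{1/2}), \tag{4.7}$$
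*where $\mathsf f_z(a,\alpha)=\sigma^2(u(z^-),\alpha)F_{a,0}$.*

*Proof.* Define
$$m_j(\lambda)=\frac1n\sum_{z\in\mathbb G^\circ}\frac{\gamma_j}{\varsigma}(u(z^-))\big\langle\hat r_0\hat r_j\{\sigma^2(u(z^-),\alpha^*)F_{a^*,b^*}-\sigma^2(u(z^-),\alpha)F_{a,b}\}\big\rangle .$$
We claim that the derivatives of $\Psi_j-m_j$ of order at most three have $L^p$ norm at most $C\varepsilon^{1/2}$, uniformly in $\lambda\in\Lambda$.

Parameter derivatives of the filters satisfy the bounds of Step 1 above. Hence (4.3) and (4.4) apply to them, with kernels formed from the true $G$. By Burkholder's inequality, the average of the martingale terms has norm $\lesssim Qn^{-1/2}$. In the brackets, replacing $u(w)$ by $u(z^-)$ costs $\lesssim\varepsilon Q^{1/2}$. Plancherel's theorem evaluates the remaining integrals and gives the first term of $m_j$.

For the second term, note that $\sum_yG(w-(s_l,y))-1$ and its parameter derivatives are $n^{-\infty}$. A derivative in $a$ does not change the order of the $L^1$ or $L^2$ norm of $G$, while a derivative in $b$ costs a factor $CQ^{1/2}$. Therefore (4.2) shows that $V_z(w)-\sigma^2(u(z^-),\alpha)$ and its first three derivatives are $O(\varepsilon Q^2)$. Since $\varepsilon Q^2\asymp\varepsilon^{3/4}$, the claim follows.

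For $p>d+2$, Sobolev's inequality $\sup_\Lambda|g|^p\le C\int_\Lambda(|g|^p+|\partial g|^p)$ makes the claim uniform in $\lambda$ for derivatives of order at most two. The second derivatives of $m_j$ are $\lesssim1$, which gives the first assertion. Next,
$$\partial m_j(\lambda^*)=-\frac1{2n}\sum_{z\in\mathbb G^\circ}\gamma_j(u(z^-))\Big\langle\varpi_n^2\varphi_j\,\frac{\partial_\lambda(\sigma^2F_{a,b})}{\sigma^2F_{a,0}}\Big\rangle\bigg|_{\lambda=\lambda^*}.$$
On the support of $\varpi_n$, replacing $b^*=O(\varepsilon^2)$ by zero costs $\lesssim\varepsilon^2$. The function $\varphi_1$ is bounded, and $|\varphi_3|\le C(q^2+|\omega|)^{-1/2}$, which is square integrable. Dominated convergence gives the second assertion. The same argument, applied to $R_{0,z}^2$, gives (4.7). ∎

We now turn to the control. Define
$$K_1=(1-e^{-t})\partial_x^2G,\qquad K_2=\tfrac12e^{-t}G,\qquad K_3=(1-e^{-t})\partial_xG,$$
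and let $K_j^Q=K_j1_{\{|w|\le Q\}}$. On the line and on the circle, $\|\partial_x^mG(t,\cdot)\|_{L^2}^2\le Ct^{-m-1/2}$ for $m=1,2$. Hence the $K_j$ are bounded in $L^2$, and $K_j-K_j^Q\to0$ in $L^2$ in both settings.

Fix $\psi\in C_c^\infty((-\frac12,\frac12)^2)$ with $\psi(0)=1$, and put
$$H_j^0(w,w')=K_j^Q(w-w')+\sum_{z\in\mathbb Z^2}(L\psi)(w-z)\,K_j^Q(z-w').$$
Call a kernel *tangential* if it is a finite sum of kernels $\sum_{z\in\mathbb Z^2}(L\xi)(w-z)e(w'-z)$, where $\xi,e\in C_c^\infty(\mathbb R^2)$ and $\xi$ vanishes on $\mathbb Z^2$.

**Lemma 4.5.** *The kernels $H_j$ and $H_j^0$ are bounded in $\mathcal P$. For each $j$ and each $\eta>0$, there is a tangential kernel $T_j$, with profiles $\xi,e$ not depending on $n$, such that*
$$\limsup_n\|(H_j^0+T_j-H_j)^s\|_{\mathcal P}\le\eta.$$

*Proof.* Fourier transformation identifies $H\in\mathcal P$ with a field of Hilbert–Schmidt matrices $H(\zeta)$ on $\ell^2(\mathbb Z^2)$. Under this identification, $\|H\|_{\mathcal P}^2=\langle\|H(\zeta)\|_{HS}^2\rangle$ and transposition becomes the Hermitian adjoint. Write $\zeta_\mu=\zeta+2\pi\mu$. A convolution kernel $K$ becomes $\operatorname{diag}(\hat K(\zeta_\mu))$, and $\sum_zp(w-z)e(w'-z)$ becomes the matrix with entries $\hat p(\zeta_\mu)\overline{\hat e(\zeta_{\mu'})}$.

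Work at the limit $(a,b)=(\tau\vartheta_0,0)$. Put $L_\mu=L_{a,0}(\zeta_\mu)$ and $g=(1/L_\mu)_\mu$. Then $\Pi=\bar gg^\top/F_{a,0}$ is an orthogonal projection of rank one. Let $A_j=\operatorname{diag}(\kappa_{j,\mu})$, where
$$\kappa_{1,\mu}=-q_\mu^2/L_\mu,\qquad\kappa_{2,\mu}=\tfrac12,\qquad\kappa_{3,\mu}=\mathrm iq_\mu/L_\mu.$$
The operator norm of $A_j$ is square integrable in $\zeta$. Differentiating the series for $F$ gives
$$\tfrac12\Pi(A_j+A_j^*)\Pi=\tfrac12\varphi_j\Pi.$$

Up to $n^{-\infty}$, the matrix of $H_j$ is $\hat r_0\hat r_j\,\bar gg^\top$, evaluated at the true parameter. As in Lemma 4.4, dominated convergence gives $H_j\to\frac12\varphi_j\Pi$ in $\mathcal P$.

The kernel $H_j^0$ converges to its untruncated version $\bar H_j^0$ at the limit parameter. Since $\hat K_j(\zeta_\mu)=\kappa_{j,\mu}/(L_\mu+1)$ and $\sum_\mu\hat\psi(\zeta_\mu)=1$,
$$(g^\top\bar H_j^0)_\mu=\frac{\kappa_{j,\mu}}{L_\mu(L_\mu+1)}+\frac{\kappa_{j,\mu}}{L_\mu+1}=(g^\top A_j)_\mu.$$
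Thus $\Pi\bar H_j^0=\Pi A_j$. Consider the element
$$B_j=\Pi A_j-(I-\Pi)A_j^*\Pi$$
of $\mathcal P$. Its symmetric part is $\frac12\varphi_j\Pi$, and $\Pi(B_j-\bar H_j^0)=0$. It therefore suffices to prove that the tangential kernels are dense in $\{H:\Pi H=0\}$.

They belong to this subspace by Poisson summation. Suppose that $H$ lies in the subspace and is orthogonal to all of them. By linearity and truncation, we may also use complex Schwartz profiles. Take $\hat\xi=\beta(\cdot-2\pi\mu)-\beta(\cdot-2\pi\mu')$ and $\hat e=\tilde\beta(\cdot-2\pi\mu'')$, where $\beta,\tilde\beta\in C_c^\infty((-\pi,\pi)^2)$. Then $\xi$ vanishes on $\mathbb Z^2$, and orthogonality gives $\bar L_\mu H_{\mu\mu''}=\bar L_{\mu'}H_{\mu'\mu''}$ almost everywhere. Every column of $H$ is thus a multiple of $\bar g$, so $H=\Pi H=0$. ∎

**Lemma 4.6.** *Fix $v$, let $\lambda_s=\lambda_0+sv/\sqrt n$, and let $P^s$ be the corresponding law of the data. Then*
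$$\sup_{0\le s\le1}\Big\|P^s-P^0-\int_0^s\sqrt n\,v^\top\Psi(\lambda_r)\,P^r\,dr\Big\|_{TV}\to0.$$

*Proof.* We work at $\lambda=\lambda_s$, and write $c_j=v_j^\top\gamma_j$ and $U=\varepsilon^{-1}v^\top\partial_\lambda u$. For a field $h$, define its response by $\mathcal Rh(w)=\varepsilon^{-1}\langle Du(w),h\rangle_{L^2(\mathbb D)}$. The map $\mathcal R$ is linear over random scalars. For adapted $h$, the equation for $Du$ shows that $\mathcal Rh$ is the unique solution of
$$X=G*(\sigma(u)h)+\varepsilon G*(\sigma'(u)X\dot W). \tag{4.8}$$
We shall find a field $h$ with $\mathcal Rh=U$ on $\mathbb G$.

**Step 1: adapted controls.** For a smooth $\xi$ with compact support in $\mathbb D$, let $X[\xi]$ solve $X=\xi+\varepsilon\tilde G*(\sigma'(u)X\dot W)$, and put
$$h[\xi]=\{L\xi+\xi-X[\xi]\}/\sigma(u).$$
The identities $G*L\xi=\xi$ and $G*\tilde G=G-\tilde G$ show that $X[\xi]$ solves (4.8) with $h=h[\xi]$. For a translate $\xi_z=\xi(\cdot-z)$ of a fixed profile, Lemma 4.1 gives
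$$\mathcal Rh[\xi_z]=X[\xi_z]=\xi_z+O(\varepsilon\varrho_z),\qquad h[\xi_z]=L\xi_z/\sigma(u)+O(\varepsilon\varrho_z), \tag{4.9}$$
where $\varrho_z(w)=(1+|w-z|)^{-3}$.

Let $u^0$ be the deterministic part of $u$, and put
$$Y=\varepsilon^{-1}(1-e^{-t})(v_1\partial_x^2+v_3\partial_x)u^0+\sum_{j=1}^3K_j*\big((\sigma c_j)(u)\dot W\big).$$
The first term is $O(\varepsilon)$ and the sum is $O(1)$. We have
$$K_1+G*K_1=t\,\partial_x^2G=\partial_aG,\qquad K_2+G*K_2=\tfrac12G,\qquad K_3+G*K_3=t\,\partial_xG=\partial_bG.$$
Differentiating the mild equation therefore gives
$$U=Y+G*Y+\varepsilon G*(\sigma'(u)U\dot W).$$
Let $\tilde U$ solve $\tilde U=Y+\varepsilon\tilde G*(\sigma'(u)\tilde U\dot W)$. Then $\tilde U+G*\tilde U=Y+G*Y+\varepsilon G*(\sigma'(u)\tilde U\dot W)$. Subtracting, and using (4.8) and Lemma 4.1, we obtain
$$\mathcal R(\tilde U/\sigma(u))=U-\tilde U,\qquad\tilde U=\sum_jK_j*\big((\sigma c_j)(u)\dot W\big)+O(\varepsilon). \tag{4.10}$$

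**Step 2: the tangential part.** Fix $\eta>0$ and take $T_j$ from Lemma 4.5, with profiles $(\xi^{jl},e^{jl})$. Put
$$h_T=\sum_{j,l}\sum_z(\sigma c_j)(u(z))\,W(e_z^{jl})\,h[\xi_z^{jl}],$$
where $z\in\mathbb G$ runs over the points for which the translated profiles are supported in $\mathbb D$. The profiles $\xi^{jl}$ vanish on the lattice and $\sum_z\varrho_z$ is bounded. Hence (4.9) gives $\mathcal Rh_T=O(\varepsilon)$ on $\mathbb G$. The remaining discrepancy is the vector
$$\rho=(\tilde U-\mathcal Rh_T)|_{\mathbb G},\qquad\rho_z=\tilde U(z)+O(\varepsilon).$$

**Step 3: the exact correction.** For $z,z'\in\mathbb G$, let $\Xi_{z'z}=X[\psi_z](z')-1_{\{z=z'\}}$. By (4.9), $\Xi_{z'z}=O(\varepsilon\varrho_z(z'))$. Let $\chi_0$ be smooth with values in $[0,1]$, equal to one on $[0,\frac12]$ and to zero on $[1,\infty)$. Put
$$\chi=\chi_0\Big(\sum_{z,z'}\big\{\varepsilon^{-1/2}\,\Xi_{z'z}/\varrho_z(z')\big\}^{40}\Big).$$
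The argument of $\chi_0$ is $O(n^2\varepsilon^{20})=O(\varepsilon^8)$, so it exceeds $\frac12$ with probability $n^{-\infty}$. Differentiating the equation for $X[\psi_z]$, and using (4.2) and Lemma 4.1, gives $\partial_\lambda\Xi_{z'z}=O(\varepsilon^{-1})$. Consequently $1-\chi$, $D\chi$ and $\partial_s\chi$ are $n^{-\infty}$ in every $L^p$.

Where $\chi\ne0$, the absolute row sums of $\Xi$ are at most $C\varepsilon^{1/2}\le\frac12$. There we can define $\bar\rho=(I+\Xi)^{-1}\rho$, and
$$\bar\rho-\rho=-(I+\Xi)^{-1}\Xi\rho,\qquad D(\bar\rho-\rho)=-(I+\Xi)^{-1}\{(D\Xi)\bar\rho+\Xi D\rho\}.$$
Estimate these vectors in the maximum norm. A maximum over $\mathbb G$ costs at most $n^{1/p}$ in $L^p$, and $p$ is arbitrary. Hence $\|\chi(\bar\rho_z-\rho_z)\|_{1,p}\le C_p\varepsilon^{1/2}$. Set
$$h=\chi\Big\{\tilde U/\sigma(u)+h_T+\sum_{z\in\mathbb G}\bar\rho_z\,h[\psi_z]\Big\}.$$
On $\mathbb G$ we have, exactly,
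$$\mathcal Rh=\chi\{U-\tilde U+\mathcal Rh_T+(I+\Xi)\bar\rho\}=\chi U.$$
Integration by parts therefore gives, for every $g\in C_b^1(\mathbb R^n)$,
$$\frac d{ds}\mathbb E\big[\chi\,g(u|_{\mathbb G})\big]=\mathbb E\big[g(u|_{\mathbb G})\{\partial_s\chi+n^{-1/2}\delta(h)\}\big]. \tag{4.11}$$

**Step 4: identification of the weight.** In the definition of $h$, make the following replacements: $\chi\bar\rho_z$ by $\tilde U(z)$; the remaining factors $\chi$ by one; each $h[\xi_z]$ by $L\xi_z/\sigma(u)$; and $\tilde U$ by the sum in (4.10), with $K_j^Q$ in place of $K_j$. Each replacement changes $h(w)$ by $o(1)$ in the norm $\|\cdot\|_{1,2}$, uniformly in $w$.

Lemma 4.2(i) then gives $h=\sum_jh_{c_j,H_j^0+T_j}+h'$. Here $\|h'(w)\|_{1,2}$ is uniformly $o(1)$, except on two strips of bounded width at the ends of the time interval, where it is bounded. By (4.1), $\|\delta(h')\|_2=o(\sqrt n)$. Lemmas 4.2(ii), 4.3 and 4.5 now give
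$$\limsup_n\,\sup_s\big\|n^{-1/2}\delta(h)-\sqrt n\,v^\top\Psi(\lambda_s)\big\|_2\le C\eta,$$
with $C$ independent of $\eta$. Insert this in (4.11), integrate over $s$, and remove $\chi$ at cost $n^{-\infty}\|g\|_\infty$. Since $\eta$ is arbitrary and $C_b^1$ determines the total variation norm, the lemma follows. ∎

**Proof of Theorem 1.1.** By Lemma 4.4 and Taylor's formula,
$$\sqrt n\,\Psi(\lambda_s)=S_n-s\Gamma_nv+o(1)\quad\text{in }L^1(P^s),$$
uniformly in $s$. The matrices $\Gamma_n$ are bounded. Together with Lemmas 4.2, 4.3 and 4.5, this shows that $S_n$ is bounded in $L^1(P^s)$. By Lemma 4.6,
$$P^s=P^0+\int_0^s(v^\top S_n-r\,v^\top\Gamma_nv)\,P^r\,dr+o(1)$$
in total variation, uniformly in $s$. The measures $\exp(s\,v^\top S_n-\frac12s^2v^\top\Gamma_nv)P^0$ satisfy this equation with no error. Restrict both equations to the event $\{|S_n|\le K\}$ and apply Gronwall's lemma. With $\theta_n=\theta_0+D_n^{-1}v$, we obtain for every $K$
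$$\big\|1_{\{|S_n|\le K\}}\big\{P_{\theta_n}-\exp(v^\top S_n-\tfrac12v^\top\Gamma_nv)\,P_{\theta_0}\big\}\big\|_{TV}\to0. \tag{4.12}$$

Next we restore the reaction term, using the original units. By Girsanov's theorem, the model with reaction $f$ is obtained from the one with $f=0$ through the positive density
$$\mathcal L_\theta=\exp\Big\{\iint(f/\sigma)(u)\,dW-\tfrac12\iint(f/\sigma)^2(u)\,dx\,dt\Big\}.$$
The integrand is bounded and is continuous in $\theta$ in $L^2$. Hence $\mathcal L_{\theta_n}\to\mathcal L_{\theta_0}$ in $L^1$.

Since $\sigma>0$, the noise can be recovered from $u$. Thus $\mathcal L_{\theta_0}$ is within $\eta$ in $L^1$ of a bounded continuous function of finitely many values of $u$. Let $\phi_n$ be this function evaluated at the nearest grid points. At both $\theta_0$ and $\theta_n$, the law of the data with reaction is within $\eta+o(1)$ in total variation of $\phi_n$ times the law without reaction. Multiplying (4.12) by $\phi_n$ and letting $\eta\to0$ proves (4.12) for general $f$. Tightness of $S_n$ under $\theta_0$ and $\theta_n$ carries over by uniform integrability of the densities.

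The expansion in the theorem follows from (4.12) and tightness. The convergence $\Gamma_n\to\Gamma$ follows from the continuity of $u$.

We identify the limit of $S_n$ by an argument of the type in Le Cam and Yang [16]. Let $(S,u)$ be a subsequential limit in law of $(S_n,u)$ under $\theta_0$. Let $\phi$ be a bounded continuous function of finitely many values of $u$, and let $\phi_n$ be its grid version. Then $\mathbb E_{\theta_n}\phi_n\to\mathbb E\phi(u)$. Apply (4.12) to $\phi_n$ times a continuous cutoff in $S_n$, and remove the cutoff using tightness under $\theta_n$. This gives
$$\mathbb E\big[\phi(u)\exp(v^\top S-\tfrac12v^\top\Gamma v)\big]=\mathbb E\,\phi(u)\qquad\text{for all }v.$$
Hence $S$ has conditional law $N(0,\Gamma)$ given $u$, which is the stated stable convergence.

Finally, $\varphi_3$ is nonzero and odd in $q$, whereas $\varphi_1$ and $\varphi_2$ are even in $q$. As $\zeta\to0$, the function $\varphi_1$ tends to $0$ along the $\omega$-axis and to $-2/a$ along the $q$-axis, so it is not constant. The three functions are therefore linearly independent. Thus $v^\top\Gamma v=0$ if and only if $v_1=v_3=0$ and $v_2^\top\gamma_2(u)\equiv0$. ∎

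### 4.2. Proof of Theorem 2.1

The laws of $u$ with and without reaction are equivalent, so we may take $f=0$ when proving statements in probability. Write $\lambda_0=(a_0,\alpha_0,b_0)$.

The difference quotient $(a-a_0)^{-1}\log(F_{a,0}/F_{a_0,0})$, read as $\varphi_1$ at $a=a_0$, is bounded. As an element of $L^2$, it is continuous in $(a,a_0)$. It is not constant in $\zeta$, as its limits along the two axes show. By compactness, for all large $n$ and all real $x$,
$$\big\langle\varpi_n^2\{x+\log(F_{a,0}/F_{a_0,0})\}^2\big\rangle\ge c\{x^2+(a-a_0)^2\}.$$
The ratios in (4.7) lie in a compact subset of $(0,\infty)$, on which $y-1-\log y\ge c(\log y)^2$. Hence
$$\mathcal C(a,\alpha)-\mathcal C(a_0,\alpha_0)\ge c(a-a_0)^2+\frac cn\sum_{z\in\mathbb G^\circ}\log^2\frac{\sigma^2(u(z^-),\alpha)}{\sigma^2(u(z^-),\alpha_0)}-O_p(\varepsilon^{1/2}).$$
After division by $|\alpha-\alpha_0|^2$, the average on the right converges uniformly in $\alpha\neq\alpha_0$ to the corresponding space-time average. This limit is almost surely bounded below by a positive random constant. Near $\alpha_0$ this follows from the positivity of $\Gamma$, and elsewhere from identifiability and compactness. Since $|b_0|\le C\varepsilon^2$, we obtain the initial rate
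$$\lambda^{(0)}-\lambda_0=O_p(\varepsilon^{1/4}).$$

By Lemma 4.4, $\partial\Psi=-\Gamma+o_p(1)$ at any point whose distance from $\lambda_0$ is polynomially small. Taylor's formula gives, for some constant $C$,
$$\lambda^{(l+1)}-\lambda_0=\{\Gamma+o_p(1)\}^{-1}\Psi(\lambda_0)+O_p\big((\log n)^C|\lambda^{(l)}-\lambda_0|^2\big).$$
Here $\Psi(\lambda_0)=O_p(n^{-1/2})=O_p(\varepsilon^3)$. Up to logarithmic factors, the errors after the first three steps are therefore $\varepsilon^{1/2}$, $\varepsilon$ and $\varepsilon^2$. In the fourth step the quadratic term is $\lesssim\varepsilon^4=o(n^{-1/2})$. All four steps are defined and remain in $\Lambda$ with probability tending to one. This proves the expansion.

By Theorem 1.1 and Le Cam's third lemma, $(S_n,\Gamma_n)$ converges in law under $\theta_0+D_n^{-1}v$ to $(\Gamma^{1/2}Z+\Gamma v,\Gamma)$. Regularity follows. ∎

### 4.3. Proofs of Corollaries 2.1, 3.1 and 3.2

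Corollary 2.1 is the statement of the convolution and local asymptotic minimax theorems for LAMN families [14, 15, 16], and Theorem 1.1 verifies their hypothesis.

In Corollary 3.1 we have $\gamma_2=1$. Thus $\Gamma$ is deterministic and block diagonal, with blocks
$$\frac12\begin{pmatrix}\langle\varphi_1^2\rangle&\langle\varphi_1\rangle\\ \langle\varphi_1\rangle&1\end{pmatrix}\qquad\text{and}\qquad\frac12\langle\varphi_3^2\rangle .$$
Inversion gives the stated variances.

In the parabolic Anderson model, the solution is continuous and strictly positive [18]. Hence the event $E_K=\{1/K<u<K\text{ everywhere}\}$ has probability tending to one under $\theta_0$ as $K\to\infty$. Replace $s$ by a function that satisfies the assumptions of Section 1 and equals $y$ on $[1/(2K),2K]$. The two solutions agree until they leave this interval.

By the standard Hölder bounds and Kolmogorov's criterion, the modified solution at $\theta_n$ converges uniformly in probability to the one at $\theta_0$. Therefore, at both parameter values, the data laws of the two models differ in total variation by at most $P(E_K^c)+o(1)$. For large $n$, our statistics coincide in the two models whenever all observations lie in $(1/K,K)$, because $\hat u_l$ is a nonnegative combination of observations with total weight $1+o(1)$. Letting $K\to\infty$ transfers (4.12), the tightness of $S_n$ and Theorem 2.1 to the original model. This proves Corollary 3.1.

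For Corollary 3.2, the laws of the entire field under the two reactions are equivalent, by the Girsanov formula above, and they do not depend on $n$. Their restrictions to the data are therefore mutually contiguous. ∎
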